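\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}

\begin{document}
\title{Superintegrability in polar coordinates: the classical and quantum systems with constants of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalnins, Miller and Pogosyan showed that two families of planar Hamiltonians separable in polar coordinates, one of them due to Tremblay, Turbiner and Winternitz (TTW), have an extra polynomial constant of the motion when their parameter is rational. We determine all analytic potentials with this property, classical and quantum, with no restriction on the order of the constant. The radial part must be of oscillator or Coulomb type. The classical angular parts are given by one explicit formula. The quantum angular parts are the solutions of a hierarchy of differential systems, and we prove that each system has the Painlev\'e property. We also find the whole symmetry algebra and the least order of an extra constant, classically and for nonresonant quantum systems. For the generic TTW system with $k=p/q$ this order is exactly $2(p+q-1)$.
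\end{abstract}

\section{Introduction}

Tremblay, Turbiner and Winternitz \cite{TTW} introduced the potential
\begin{equation}\label{ttw}
V=\omega r^2+\frac{\beta}{r^2\cos^2k\theta}+\frac{\gamma}{r^2\sin^2k\theta},\qquad k>0 .
\end{equation}
For $k=p/q$ in lowest terms, Kalnins, Miller and Pogosyan \cite{KMP} constructed classical constants of the motion of orders $2(p+q)-1$ and $2(p+q)$ in the momenta. By the same method they proved superintegrability of
\begin{equation}\label{kmp}
V=a\,\frac{(x+iy)^{k-1}}{(x-iy)^{k+1}} .
\end{equation}
Both systems are of the form
\begin{equation}\label{ham}
H=p_r^2+R(r)+\frac{L}{r^2},\qquad L=p_\theta^2+S(\theta),
\end{equation}
with quantum analogue $H=-\hbar^2\Delta+R+S/r^2$, $L=-\hbar^2\partial_\theta^2+S$. We will find all superintegrable systems of this form.

The functions $R,S$ are analytic and may be complex valued. We work on a rectangle in $(r,\theta)$, which we shrink freely, and we write $\hbar=0$ for the classical case. An \emph{integral} is a polynomial in the momenta, or a differential operator, with analytic coefficients that commutes with $H$. We call $H$ \emph{superintegrable} if some integral does not commute with $L$. Classically this is the same as having a third functionally independent integral. In the quantum case it discards only integrals algebraically dependent on $H,L$ (see Section \ref{radial}).

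\begin{theorem}\label{main}
The classical or quantum Hamiltonian $H$ is superintegrable if and only if, after adding a constant to $H$ and moving a multiple of $r^{-2}$ from $R$ to $S/r^2$, both of the following hold.
\begin{enumerate}
\item[(i)] $R=\omega r^2$, or $R=\alpha/r$, or $R=0$.
\item[(ii)] For some rational $m>0$ the equation
\begin{equation}\label{star}
\hbar^2(c''''+m^2c'')-4Sc''-2S'c'+4\zeta(c''+m^2c)=0
\end{equation}
has a nonzero solution $c=\sum_{j=0}^nc_j(\theta)\zeta^{n-j}$ polynomial in the parameter $\zeta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{cl}
For $\hbar=0$ and $S\not\equiv0$, condition (ii) holds if and only if there are numbers $\epsilon_1,\dots,\epsilon_d\in\C$ and branches $v_j=\sqrt{\epsilon_jS-1}$ such that
\begin{equation}\label{list}
\frac{S'}{2S}\sum_{j=1}^d\frac1{v_j}=m .
\end{equation}
Equivalently $\sum_j\arctan v_j=m(\theta-\theta_0)$, where a term with $\epsilon_j=0$ is read as $(2v_j)^{-1}\log S$.
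\end{theorem}

\begin{theorem}\label{pain}
Let $\hbar\ne0$ and fix $n$, $m\neq0$ and a nonzero solution $c_0$ of $c_0''+m^2c_0=0$. Then \eqref{star} is a system of ordinary differential equations of order $4n+1$ for $S,c_1,\dots,c_n$. Every solution continues meromorphically along every path in $\C$ that avoids the zeros of $c_0'$.
\end{theorem}

Theorem \ref{alg} below adds that the symmetry algebra is generated by $H$, $L$ and one further integral, whose order is the least possible. It covers all classical systems with $S\not\equiv0$, and the quantum systems that satisfy a nonresonance condition.

Much is known about particular families and low orders. Quantum superintegrability of \eqref{ttw} for rational $k$ was proved in \cite{KKM10}. Structure relations and generators of lower order were found in \cite{KKM11,KM}; see also \cite{LT}. The Coulomb counterpart is due to Post and Winternitz \cite{PW}. Systems \eqref{ham} with an integral of order three or four were classified in \cite{TW,ELW,ELWY}, where Painlev\'e VI potentials appear. Recently Marquette and Parr \cite{MP} constructed angular ladder operators of order at most four, and obtained from them Painlev\'e VI systems with integrals of arbitrarily high order.

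The general problem was studied by Escobar-Ruiz, Winternitz and Yurdu\c sen \cite{EWY}. They checked (i) up to order five and stated it in general, deferring the details. They also conjectured that the nonlinear equations for the quantum angular part pass the Painlev\'e test in every order; see also \cite{MW}. Theorems \ref{main} and \ref{pain} prove (i) and establish the Painlev\'e property itself. If the extra constant need not be polynomial, the classical answer is different and contains arbitrary functions \cite{OP,GG}.

Building integrals from ladders is a known device \cite{KKM11,MP}. Our main point is the converse: every integral is built in this way. We look first at the potential \eqref{ttw}. We then treat the general radial part, the classical and quantum angular parts, and the symmetry algebra.

\section{The potential of Tremblay, Turbiner and Winternitz}\label{model}

We describe this example in a notation that applies to all $R$ and $S$. Put $t=\log r$, $s=r^2$ and $U=sR$. In the quantum case let $\xi=\hbar\partial_t$, $\eta=\hbar\partial_\theta$ and $\{\cdot,\cdot\}=\hbar^{-1}[\cdot,\cdot]$. In the classical case let $\xi=ip_t$, $\eta=ip_\theta$, and scale the Poisson bracket so that $\{\xi,t\}=\{\eta,\theta\}=1$. Then $L=S-\eta^2$ and $H=s^{-1}(U-\xi^2+L)$.

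As in \cite{KKM10}, every $Y$ has a unique canonical form $\sum y_{ijln}(t,\theta)\,\xi^i\eta^jH^lL^n$ with $i,j\in\{0,1\}$. We replace $H,L$ in it by parameters $E$ and $\Lambda=\lambda^2$. This amounts to reducing $Y$ on the right by the relations
\[
\xi^2=U+\Lambda-Es,\qquad \eta^2=S-\Lambda .
\]
The order of $Y$ equals its \emph{weight}, where $\xi,\eta,\lambda$ have weight 1 and $E$ has weight 2. A \emph{scalar} is a function of $E$ and $\lambda$ alone. For a relation $\xi^2=W$ define
\[
\delta(a+b\xi)=\hbar a''+2Wb'+W'b+(2a'+\hbar b'')\xi .
\]
For $\hbar\neq0$, $\hbar\,\delta f$ is the reduction of $(\xi^2-W)f$. Our two relations give operators $\delta_t,\delta_\theta$, each raising the weight by at most one, and
\begin{equation}\label{br}
\{H,Y\}=-s^{-1}(\delta_t+\delta_\theta)Y,\qquad \{L,Y\}=-\delta_\theta Y .
\end{equation}
If $\delta f=\mu f$, and $F$ is reduced with respect to $W+\hbar\mu$, then
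\begin{equation}\label{prod}
\delta(Ff)=(\delta F+\mu F)f .
\end{equation}
With $c=2a+\hbar b'$ and $\bar W=W+\hbar\mu/2$, the equation $\delta f=\mu f$ for $f=a+b\xi$ becomes
\begin{equation}\label{elim}
c'=\mu b,\qquad \mu c=4\bar Wb'+2\bar W'b-\hbar^2b''' .
\end{equation}

Let $\mu_m=2m\lambda+\hbar m^2$. A radial \emph{ladder of step $m$} is a nonzero $f=a+b\xi$, independent of $\theta$ and polynomial in $E,\lambda$, with $\delta_tf=\mu_mf$. An angular ladder is a nonzero $g=a+b\eta$, independent of $t,E$ and polynomial in $\lambda$, with $\delta_\theta g=-\mu_mg$. Both shift $\lambda$ to $\lambda+\hbar m$. By \eqref{prod} the powers
\[
f^{(j)}=f(\lambda+(j-1)\hbar m)\cdots f(\lambda+\hbar m)f(\lambda),\qquad f^{(-j)}(\lambda)=f^{(j)}(-\lambda)
\]
have steps $jm$ and $-jm$, and likewise for $g$. The parts of top weight multiply in a commutative ring without nilpotents. So $f^{(j)}$ and $g^{(j)}$ are nonzero and have $|j|$ times the weight of $f$ and $g$. We call $f(-\lambda-\hbar m)f(\lambda)$ the \emph{norm} of $f$.

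Direct substitution gives the following radial ladders (with $\omega,\alpha\neq0$):
\begin{equation}\label{table}
\begin{array}{l|l|c|l}
R&f&\text{step}&\text{norm}\\ \hline
\omega r^2&E-2(\lambda+\hbar)(\lambda-\xi)/s&2&E^2-4\omega(\lambda+\hbar)^2\\
\alpha/r&\alpha+(2\lambda+\hbar)(\lambda-\xi)/r&1&\alpha^2+E(2\lambda+\hbar)^2\\
0&(\lambda-\xi)/r&1&-E
\end{array}
\end{equation}
Call $m$ \emph{admissible} if it is an integer multiple of the step in this table. Let $f_m$ be the power of $f$ with step $m$, and $f_0=1$. If $g$ is an angular ladder of admissible step $m\ne0$, write
\begin{equation}\label{K}
K=f_mg=X_0+\lambda X_1
\end{equation}
with $X_0,X_1$ polynomial in $\Lambda$. By \eqref{br}, $X_0$ and $X_1$ are integrals. They do not both commute with $L$, because $\delta_\theta K\neq0$.

For \eqref{ttw} there is an angular ladder of step $2k$,
\begin{equation}\label{gttw}
g_*=(\lambda+\hbar k)(\lambda\cos2k\theta+\sin2k\theta\;\eta)+\gamma-\beta ,
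\end{equation}
with norm $\zeta^2-(2\beta+2\gamma+\hbar^2k^2)\zeta+(\beta-\gamma)^2$, where $\zeta=(\lambda+\hbar k)^2$. For $k=p/q$ the product $K=f_{2p}\,g_*^{(q)}$ has weight $2(p+q)$. When $\hbar=0$ it gives the constants of \cite{KMP}.

\section{The radial potential}\label{radial}

Now let $R$ and $S$ be arbitrary. We first show that integrals separate.

\begin{lemma}\label{rank}
Every coefficient of an integral is a finite sum of products $u(t)v(\theta)$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the ring of such sums. It contains $V$ and is stable under $\partial_x,\partial_y$. If $u_x,u_y\in\mathcal F$ then $u_t\in\mathcal F$, and integration in $t$ gives $u\in\mathcal F$.

Write $Y$ in Cartesian coordinates, and suppose that its coefficients of order greater than $j$ lie in $\mathcal F$. Let $u_i$ be the coefficient of $p_x^ip_y^{j-i}$, with $u_{-1}=u_{j+1}=0$. The terms of order $j+1$ in $\{H,Y\}=0$ give $\partial_xu_{i-1}+\partial_yu_i\in\mathcal F$. Hence $\partial_y^{i+1}u_i$ and $\partial_x^{j-i+1}u_i$ lie in $\mathcal F$. So do all derivatives of $u_i$ of order $j+1$, and therefore $u_i$ itself. Descending induction on $j$ proves the claim, and passing to canonical form preserves it.
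\end{proof}

Let $\K$ be the algebraic closure of $\C(\Lambda)$ and $\mathcal O$ the ring of analytic functions of $t$. Let $\mathcal M$ be the space of all $a+b\xi$ with $a,b\in(\mathcal O\otimes\K)[E]$. Call an element \emph{primitive} if it is polynomial in $E,\lambda$ and has no nonconstant scalar factor.

\begin{lemma}\label{rad}
(a) If $F\in\mathcal M$ and $\delta_t^2F=0$, then $F\in\K[E]$.

(b) If $\delta_t$ has a nonzero eigenvalue $\mu$ on $\mathcal M$, then after the normalization in Theorem \ref{main}, $R$ is in table \eqref{table} and $\mu=\mu_m$ with $m$ admissible.

(c) For $R$ in the table, $f_m$ is primitive and the generalized eigenspace of $\mu_m$ is $\K[E]f_m$.
\end{lemma}

\begin{proof}
By \eqref{elim}, an eigenvector with $\mu\ne0$ gives a nonzero solution of
\begin{equation}\label{beq}
\hbar^2b''''-(4\bar Wb'+2\bar W'b)'+\mu^2b=0,\qquad \bar W=U+\nu-Es,\quad \nu=\Lambda+\hbar\mu/2 .
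\end{equation}
We study an arbitrary nonzero solution $b\in(\mathcal O\otimes\K)[E]$, with $\mu\in\K$ possibly zero. We will use the operator
\[
\mathcal Ab=4\bigl(s(b'+b)\bigr)',\qquad \mathcal Ar^e=4(e+1)(e+2)r^{e+2}.
\]

\emph{Step 1: the leading term for large $\Lambda$.} Expand the elements of $\K$ in Puiseux series at $\Lambda=\infty$. If $\mu^2/\Lambda$ were unbounded, then for fixed $E/\Lambda$ the last term of \eqref{beq} would dominate the others. So $\nu\sim\Lambda$, and $M=\mu^2/4\nu$ has a finite limit $m^2$. Put $E=\nu w$ and $Q=1-ws$, and scale $b$ so that $b=b^0+o(1)$ with $0\neq b^0\in\mathcal O[w]$. In the limit,
\[
(b^0)''-\tfrac14w\,\mathcal Ab^0=m^2b^0 .
\]
Descending from the top power of $w$, we see that each coefficient of $b^0$ is a finite combination of $r^{-1},r^{-2},\dots$. The lowest nonzero coefficient satisfies $u''=m^2u$. So we may take $m$ to be a positive integer, and that coefficient is a multiple of $r^{-m}$. In particular $\mu\ne0$.

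This proves (a). Indeed, if $\delta_t(a+b\xi)\in\K[E]$, then $b$ satisfies \eqref{beq} with $\mu=0$, so $b=0$ and $a'=0$. Apply this first to $\delta_tF$ and then to $F$. The argument also works with $(\lambda+\text{const})^2$ in place of $\Lambda$.

Let $\mathcal T=Q\partial_t^2+\frac12Q'\partial_t$ and $\phi=w^{m/2}T_m(w^{-1/2}r^{-1})$, where $T_m$ is the Chebyshev polynomial. Then $\phi=2^{m-1}r^{-m}+\cdots$ is a polynomial in $w$ and $r^{-1}$, and
\begin{equation}\label{cheb}
\mathcal T\phi=m^2\phi,\qquad m^2\phi^2-Q\phi'^2=m^2w^m .
\end{equation}
So $\phi'$ satisfies the same equation as $b^0$. Removing lowest coefficients one at a time gives $b^0=\rho(w)\phi'$ for a power series $\rho$. Comparing the coefficients of $r^{-m}$ shows that $\rho$ is a polynomial. The function $c=\mu^{-2}(4\bar Wb'+2\bar W'b-\hbar^2b''')$ satisfies $c'=b$, $c=\rho\phi+o(1)$, and
\begin{equation}\label{pert}
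(M-m^2)c=(\mathcal T-m^2)c+\nu^{-1}\bigl(Uc''+\tfrac12U'c'-\tfrac14\hbar^2c''''\bigr).
\end{equation}

\emph{Step 2: a linear condition on $U$.} Let $\mathcal P=\mathcal O\otimes\C(w)$, and write $\equiv$ for congruence modulo $(\mathcal T-m^2)\mathcal P$. We claim that if $F\in\mathcal O$ and $F\phi''+\frac12F'\phi'\equiv0$, then
\begin{equation}\label{form}
\frac Fs=\pi(s)+\sum_{z_0}(s-z_0)^{-1/2}\,\pi_{z_0}\Bigl(\frac1{s-z_0}\Bigr),
\end{equation}
where the sum is finite and $\pi,\pi_{z_0}$ are polynomials.

Suppose $F\phi''+\frac12F'\phi'=(\mathcal T-m^2)u$, and put $B=Q(\phi u'-\phi'u)-\frac12F\phi\phi'$. By \eqref{cheb},
\[
QB'-\tfrac12Q'B=\tfrac12m^2w^mF .
\]
So $y=2B/(m^2w^{m-1})$ is rational in $z=1/w$, with poles independent of $s$, and
\[
2(z-s)\,\partial_sy+y=F/s .
\]
Expand $y$ in partial fractions in $z$. The coefficients $y_j$ of $(z-z_0)^{-j}$, $j\ge1$, obey
\[
\bigl(1-2(s-z_0)\partial_s\bigr)y_j=-2\partial_sy_{j+1}.
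\]
By descending induction they lie in $(s-z_0)^{1/2}\C[(s-z_0)^{-1}]$. The coefficients $\tilde y_j$ of $z^j$ obey $2\partial_s\tilde y_{j-1}=(2s\partial_s-1)\tilde y_j$ for $j\ge1$, so they are polynomials in $s$. The remaining equation is $F/s=(1-2s\partial_s)\tilde y_0+2\sum_{z_0}\partial_sy_1$, which is \eqref{form}.

Since $\mathcal Tr^{-j}=j^2r^{-j}-j(j-1)wr^{2-j}$, the operator $\mathcal T-m^2$ is invertible on the span of $1,r^{-1},\dots,r^{1-m}$. Hence $\phi''\equiv m^2\phi$ and $\phi''''\equiv m^4\phi$. The function $F=1$ is not of the form \eqref{form}, so $\phi\not\equiv0$. Now reduce \eqref{pert} modulo $(\mathcal T-m^2)\mathcal P$ and compare leading terms. We find that $\nu(M-m^2)$ has a finite limit, and that $(U-u_0)\phi''+\frac12U'\phi'\equiv0$ for some number $u_0$. After the normalization, $R=U/s$ therefore has the form \eqref{form} with $\pi(0)=0$.

\emph{Step 3: termination.} Write $b=\sum_{j=0}^nb_jE^{n-j}$ with $b_0\neq0$, and put $b_j=0$ for $j>n$. Then \eqref{beq} reads
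\[
\mathcal Ab_0=0,\qquad \mathcal Ab_{j+1}=\mathcal Bb_j,\qquad
\mathcal Bb=\bigl(4(U+\nu)b'+2U'b\bigr)'-\hbar^2b''''-\mu^2b .
\]
Thus $b_0$ is a combination of $r^{-1}$ and $r^{-2}$, and the $b_j$ continue analytically wherever $U$ does, for $r\ne0$. At a singular point they have expansions in half-integer powers of a local coordinate, with coefficients polynomial in its logarithm. Exponents below refer to these powers, with logarithms ignored. We show that each unwanted term of $U$ forces $b_j\ne0$ for all $j$.

Suppose some $z_0\neq0$ occurs in \eqref{form}. Then $U$ is singular at both points $r=\pm\sqrt{z_0}$, and $b_0$ is nonzero at one of them at least. In a local coordinate $x=t-t_0$ there, $U$ has lowest exponent $-l$, with $l\in\{\frac12,\frac32,\dots\}$. So $\mathcal Bb_0$ has lowest exponent $-l-2$, and $b_1$ has negative lowest exponent. If $b_j$ has lowest exponent $e<0$, the two most singular contributions to $\mathcal Bb_j$ are multiples of
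\[
(4e-2l)(e-l-1)x^{e-l-2}\quad\text{and}\quad\hbar^2e(e-1)(e-2)(e-3)x^{e-4}.
\]
The first is nonzero, and they cannot cancel since $l\ne2$. So $b_{j+1}$ again has negative lowest exponent, a contradiction.

Hence $U$ is a combination of powers $r^l$ with $l\in\{4,6,\dots\}\cup\{1,-1,-3,\dots\}$, and $b_j\in\K[r^{\pm1},\log r]$. A term $r^l$ of $U$ contributes
\[
(4e+2l)(e+l)\,r^{e+l}
\]
to $\mathcal Br^e$. Suppose the lowest $l$ is negative. If $b_j$ has lowest exponent $e<0$, then $b_{j+1}$ has lowest exponent at most $e+l-2<0$. This is again a contradiction.

Suppose the highest $l$ is at least 4. If $b_j$ has highest exponent $e>-l/2$, then $b_{j+1}$ has highest exponent at least $e+l-2>-l/2$. So no $b_j$ has an exponent above $-l/2$. For $j=0$ this forces $l=4$ and, after scaling, $b_0=r^{-2}$. Thus $U=\omega r^4+\alpha r$ with $\omega\ne0$. The recursion gives $b_1=\frac34\alpha r^{-3}+C_1r^{-2}+C_2r^{-4}$, and then $\mathcal Bb_1=-3\alpha\omega r+\text{lower powers}$. If $\alpha\ne0$, then $b_2$ has an exponent at least $-1$, which is excluded. So $\alpha=0$. Since the solution $r^{-1}$ of $\mathcal Ab=0$ is excluded at each step, all exponents in all $b_j$ are even in this case.

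Thus $R$ is in the table. Let $e$ be the lowest exponent of the last nonzero $b_j$. It is an admissible integer. Since $\mathcal B$ annihilates that $b_j$, we get $\mu^2=e^2(4\nu-\hbar^2e^2)$, that is, $(\mu-\hbar e^2)^2=4e^2\Lambda$. So $\mu=\mu_{\pm e}$, which proves (b).

\emph{Step 4: proof of (c).} The coefficient of $r^{-|m|}$ in $f_m$ is nonzero and independent of $E$. So a scalar factor of $f_m$ depends only on $\lambda$. The norm of $f_m$ is a product of shifted norms from \eqref{table}, so for every value of $\lambda$ it is a nonzero polynomial in $E$. Hence $f_m$ is primitive.

Let $(\delta_t-\mu_m)^2F=0$. By \eqref{prod}, the product $F\cdot f_m(-\lambda-\hbar m)$ is annihilated by $\delta_t^2$, taken at the parameter value $(\lambda+\hbar m)^2$. By (a) it is a scalar. Multiplying on the right by $f_m$ gives $F\in\K(E)f_m$, and so $F\in\K[E]f_m$.
\end{proof}

\begin{proposition}\label{dec}
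If $H$ is superintegrable, then after normalization $R$ is in table \eqref{table}. For such $R$, every integral is a finite sum $Y=\sum_mY_m$ over admissible $m$. Here $Y_m=f_mg_m$, where $g_m$ is a combination of angular ladders of step $m$ with coefficients in $\C(\lambda)[E]$. Moreover
\begin{equation}\label{proj}
Y_m=\prod_{m'\ne m}\frac{\delta_t-\mu_{m'}}{(m-m')\bigl(2\lambda+\hbar(m+m')\bigr)}\;Y ,
\end{equation}
the product being over any finite set containing the other steps that occur. In particular $Y_{-m}(\lambda)=Y_m(-\lambda)$, and the weight of $Y_m$ is at most the order of $Y$.
\end{proposition}

\begin{proof}
By Lemma \ref{rank} we can write $Y=\sum_iF_i\otimes G_i$ over $\K$, with $F_i\in\mathcal M$, with $G_i$ angular, and with both families linearly independent. The equation $(\delta_t+\delta_\theta)Y=0$ shows that the span of the $F_i$ is stable under $\delta_t$. If $Y$ does not commute with $L$, then $\delta_t$ is nonzero on this span. By Lemma \ref{rad}(a) it is not nilpotent there, so (b) applies. By (c), $\delta_t$ is diagonalizable on the span and its eigenvectors are multiples of the $f_m$. Formula \eqref{proj} is the Lagrange projection onto an eigenspace, and it shows that $Y_m$ is rational in $\lambda$.
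\end{proof}

By Lemma \ref{rad}(a), a quantum integral that commutes with $L$ is a polynomial in $H$ whose coefficients are ordinary differential operators commuting with $L$. Such operators are algebraic over $\C[L]$ by Burchnall and Chaundy \cite{BC}. This justifies our definition of superintegrability.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dec} and \eqref{K}, $H$ is superintegrable exactly when (i) holds and there is an angular ladder of positive admissible step. Taking powers, any positive rational step is enough.

For an angular ladder of step $m$, put $\zeta=(\lambda+\hbar m/2)^2$. In \eqref{elim} we then have $\mu^2=4m^2\zeta$ and $\bar W=S-\zeta-\hbar^2m^2/4$. Eliminating $b$ gives \eqref{star}, with $c\ne0$ polynomial in $\lambda+\hbar m/2$. Its even part, or its odd part divided by $\lambda+\hbar m/2$, is a nonzero solution polynomial in $\zeta$. Conversely, such a solution gives the ladder
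\begin{equation}\label{gc}
g=\mu_mc+\hbar c''-2c'\eta .\qedhere
\end{equation}
\end{proof}

\section{New classical potentials}\label{classical}

\begin{proof}[Proof of Theorem \ref{cl}]
Shrink the interval so that $S$ has no zeros. With $\eta=\sqrt{S-\lambda^2}$, the ladder equation is
\[
\eta\,\partial_\theta g=-m\lambda g .
\]
It is invariant under $(\lambda,\eta)\mapsto(-\lambda,-\eta)$, so we may assume that $g$ is even or odd. Using $1=(\lambda^2+\eta^2)/S$ we make $g$ a homogeneous form in $\lambda,\eta$. On a subinterval it factors as
\[
g=C(\theta)\,\lambda^l\prod_{j=1}^d\bigl(\eta-\lambda v_j(\theta)\bigr).
\]
Let $\bar g$ be obtained from $g$ by $\eta\mapsto-\eta$. It satisfies the equation with $-m$, so
\[
g\bar g=C^2S^d\lambda^{2l}\prod_j\Bigl(\frac{1+v_j^2}{S}\lambda^2-1\Bigr)
\]
is independent of $\theta$. Hence $C^2S^d$ and each $\epsilon_j=(1+v_j^2)/S$ are constant. So $g$ is a constant times $\lambda^lh_1\cdots h_d$, where
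\[
h_j=\frac{\eta-\lambda v_j}{\sqrt S},\qquad v_j^2=\epsilon_jS-1 .
\]
If $S$ is constant, then $g$ is independent of $\theta$ and $m=0$. Otherwise differentiation gives
\[
\eta\,\partial_\theta h_j=-\lambda\,\frac{S'}{2Sv_j}\,h_j .
\]
Thus $\lambda^lh_1\cdots h_d$ is a ladder of step $m$ if and only if \eqref{list} holds.
\end{proof}

The proof also lists all the ladders. A pair $v_i=-v_j$ contributes the scalar $1-\epsilon_j\Lambda$ to $g$ and nothing to \eqref{list}, so we delete such pairs. The product $h_1\cdots h_d$ then has weight $d$ and norm $\prod_j(1-\epsilon_j\Lambda)$. The functions $(\epsilon S-1)^{-1/2}$ with distinct $\epsilon$ are linearly independent. So the multiplicities of the $v_j$, counted with sign, are proportional to $m$. Let $g_0$ be the product with coprime multiplicities and positive step $m_0$. Then
\begin{equation}\label{allcl}
\text{every angular ladder lies in }\C[\lambda]\,g_0^{(j)}\text{ for some }j\in\Z .
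\end{equation}
In particular each $g_0^{(j)}$ is primitive.

For example, \eqref{kmp} has $S=ae^{2ik\theta}$, $d=1$, $\epsilon_1=0$ and $m_0=k$. For \eqref{ttw} with $\beta\gamma(\beta-\gamma)\ne0$, the norm of \eqref{gttw} shows that $g_0$ is a multiple of $g_*$. Here $d=2$, $\epsilon_{1,2}=(\sqrt\beta\pm\sqrt\gamma)^{-2}$ and $m_0=2k$.

There are real confining examples for every $d$. Take $\lambda_j>0$ with $\lambda_1>\lambda_2+\dots+\lambda_d$, and set
\[
S=\lambda_1^2(1+v^2),\qquad m\theta=\arctan v+\sum_{j=2}^d\arccos\frac{\lambda_j}{\sqrt S},\qquad v\in\mathbb R .
\]
This is \eqref{list} with $\epsilon_j=\lambda_j^{-2}$ and $v_1=v$. Since $|v|/v_j<\lambda_j/\lambda_1$ for $j\ge2$, the angle $\theta$ increases with $v$. So $S$ is an analytic well on an interval of length $\pi/m$, tending to $+\infty$ at both ends.

\section{New quantum potentials}\label{quantum}

Equation \eqref{star} says that $c_0''+m^2c_0=0$ and, with $c_{n+1}=0$,
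\begin{equation}\label{sys}
4(c_{j+1}''+m^2c_{j+1})=4Sc_j''+2S'c_j'-\hbar^2(c_j''''+m^2c_j''),\qquad 0\le j\le n .
\end{equation}
Where $c_0'\ne0$, the equation with $j=0$ can be solved for $S'$, and the others for $c_j''''$. This is the system of order $4n+1$ in Theorem \ref{pain}. For rational $m$, each choice of initial data gives a superintegrable potential. The case $n=0$ gives $S=\text{const}/c_0'^2$. The case $n=1$ contains \eqref{ttw}. The Painlev\'e VI potentials of \cite{MP}, having ladders of order at most four, occur for $n\le2$.

To prove the Painlev\'e property we turn the shift in $\lambda$ into a differential equation by a formal Mellin transform, in the manner of Harnad's duality \cite{Har}. The link between ladders and Painlev\'e equations goes back to the dressing chain \cite{VS}. We use the following theorem of Malgrange (\cite{Mal}; see also \cite[Section I.5]{Sab}).

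\begin{quote}
Let $\Omega$ be a connected Riemann surface. If a holomorphic vector bundle on $\mathbb P^1\times\Omega$ is trivial on one fibre $\mathbb P^1\times\{\theta_0\}$, then there is a discrete set $\Theta\subset\Omega$ such that, locally over $\Omega$, the bundle has a meromorphic frame which is a holomorphic frame away from $\mathbb P^1\times\Theta$.
\end{quote}

\begin{proof}[Proof of Theorem \ref{pain}]
By scaling take $\hbar=1$. If $S\equiv0$ the system is linear with constant coefficients, so assume $S\not\equiv0$. For a solution of $\psi''=(S-\lambda^2)\psi$, the vector $\Psi=(\psi'+i\lambda\psi,\psi)^T$ satisfies $\Psi'=B(\lambda)\Psi$, where
\[
B(\lambda)=i\lambda\Sigma+C,\qquad \Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad C=\begin{pmatrix}0&S\\1&0\end{pmatrix}.
\]
In these components the ladder \eqref{gc} is a matrix $G$, polynomial in $\lambda$, with
\[
G_{21}=-2c',\qquad G'=B(\lambda+m)G-GB(\lambda).
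\]
Let $d$ be its degree. Choose distinct numbers $\lambda_1,\dots,\lambda_d$ and write
\[
\frac{G}{\prod_j(\lambda-\lambda_j)}=D+\sum_j\frac{A_j}{\lambda-\lambda_j},\qquad A=\sum_jA_j,\qquad B_j=B(\lambda_j).
\]
The equation for $G$ says that $D=\mathrm{diag}(D_1,D_2)$ and
\begin{equation}\label{schl}
D'=im\Sigma D,\qquad [C,D]+i[\Sigma,A]=0,\qquad A_j'=(B_j+im\Sigma)A_j-A_jB_j .
\end{equation}
So $D_1,D_2$ are constant multiples of $e^{im\theta},e^{-im\theta}$, not both zero. Also $2iA_{21}=D_1-D_2$ and $A_{12}=SA_{21}$. In particular $A_{21}\not\equiv0$, so it is the leading coefficient of $G_{21}$. Thus $A_{21}=-2c_0'$, and $D_1=D_2$ exactly at the zeros of $c_0'$.

Form the following matrices from $2\times2$ blocks: the row $\mathsf A=(A_1,\dots,A_d)$, the column $\mathsf I$ of $d$ identity blocks, $\mathsf T=\mathrm{diag}(\lambda_j\mathrm{Id})$ and $\mathsf B=\mathrm{diag}(B_j)$. With $Z=(z-D)^{-1}$, consider the system for $\Phi\in\C^{2d}$
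\begin{equation}\label{lax}
-mz\,\partial_z\Phi=\mathsf M\Phi,\quad \partial_\theta\Phi=\mathsf N\Phi,\qquad
\mathsf M=\mathsf T+\mathsf IZ\mathsf A,\quad \mathsf N=\mathsf B+i\,\mathsf I\Sigma Z\mathsf A .
\end{equation}
We have $[\mathsf T,\mathsf B]=0$, $\mathsf A\mathsf I=A$ and
\[
\mathsf B\mathsf I=\mathsf IC+i\mathsf T\mathsf I\Sigma,\qquad
\mathsf A'=(C+im\Sigma)\mathsf A+i\Sigma\mathsf A\mathsf T-\mathsf A\mathsf B,\qquad \partial_\theta Z=im\Sigma DZ^2 .
\]
These give
\[
\partial_\theta\mathsf M+mz\,\partial_z\mathsf N+[\mathsf M,\mathsf N]=-\mathsf IZ\bigl([C,D]+i[\Sigma,A]\bigr)Z\mathsf A=0 .
\]
So \eqref{lax} is a flat connection.

Let $\Omega$ be the universal cover of $\C\setminus\{c_0'=0\}$, and let our solution be given on a small disc $\Omega_0$ about $\theta_0$. The poles of \eqref{lax} lie on the graphs $z=D_1(\theta)$, $z=D_2(\theta)$, $z=0$ and $z=\infty$. These graphs are defined over all of $\Omega$, and any two are disjoint or identical. Each is an orbit of a vector field along which \eqref{lax} is holomorphic near that graph:
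\begin{itemize}
\item for $z=D_1$ use $\partial_\theta+imz\partial_z$, whose matrix $\mathsf N-i\mathsf M$ has a pole only at $D_2$;
\item for $z=D_2$ use $\partial_\theta-imz\partial_z$, whose matrix $\mathsf N+i\mathsf M$ has a pole only at $D_1$;
\item for $z=\infty$, and for $z=0$ when $D_1D_2\ne0$, use $\partial_\theta$.
\end{itemize}
Integrate \eqref{lax} along this field. Over $\Omega_0$ and near the graph, the connection is then holomorphically equivalent to the pullback of the equation $-mz\partial_z\Phi=\mathsf M(z,\theta_0)\Phi$ by $(z,\theta)\mapsto ze^{\mp im(\theta-\theta_0)}$, or by $(z,\theta)\mapsto z$ in the third case. This pullback is defined near the graph over all of $\Omega$.

The complement of the graphs is a fibre bundle over the contractible base $\Omega$. So the local system of solutions of \eqref{lax} extends uniquely from $\Omega_0$ to $\Omega$. For the same reason, its identifications with the pullbacks on punctured neighbourhoods of the graphs extend. Gluing gives a holomorphic bundle with connection on $\mathbb P^1\times\Omega$, which is \eqref{lax} over $\Omega_0$ and has the same pole orders in $z$.

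In a frame given by Malgrange's theorem, the $z$-equation has a matrix of the form
\[
\tilde{\mathsf T}+\frac{\tilde{\mathsf R}_1}{z-D_1}+\frac{\tilde{\mathsf R}_2}{z-D_2}
\]
with coefficients meromorphic in $\theta$. Two frames on $\mathbb P^1$ differ by a matrix independent of $z$. So traces of products of these coefficients are meromorphic functions on $\Omega$, and over $\Omega_0$ they can be computed from $\mathsf T$ and the residues $\mathsf R_1,\mathsf R_2$ of $\mathsf M$. We find
\[
\operatorname{tr}\mathsf R_1\mathsf R_2=A_{12}A_{21}=4Sc_0'^2,\qquad
\operatorname{tr}\mathsf R_2\mathsf T^l\mathsf R_1=-2Sc_0'\sum_j\lambda_j^l(A_j)_{21}.
\]
The first formula shows that $S$ is meromorphic on $\Omega$. The second, for $0\le l<d$, shows the same for each $(A_j)_{21}$, hence for $c'$. Finally \eqref{star} expresses $c$ through $S$ and $c'$ and their derivatives.
\end{proof}

\section{The symmetry algebra}\label{algebra}

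Let $H$ be superintegrable and normalized. Let $m$ be the least positive admissible step of an angular ladder, and let $g$ be a primitive ladder of that step, of weight $d$. Put $K=f_mg$. Its weight is
\[
N=m+d\quad(R=\omega r^2\text{ or }0),\qquad N=2m+d\quad(R=\alpha/r).
\]
A quantum system is called \emph{nonresonant} if every angular ladder of step 0 is a scalar, and no two zeros of the norm of $g$ differ by a nonzero multiple of $\hbar m$.

We distinguish two cases. In \emph{Case I}, the value of $K$ at $\lambda=-\hbar m/2$ is a scalar $\kappa(E)$. Following \cite{KKM11,KM}, we then put
\[
X=\frac{K(\lambda)}{\lambda(2\lambda+\hbar m)}+\frac{K(-\lambda)}{\lambda(2\lambda-\hbar m)}-\frac{4\kappa}{4\lambda^2-\hbar^2m^2}.
\]
In \emph{Case II} that value is not a scalar, and we put $X=(K(\lambda)-K(-\lambda))/2\lambda$. In both cases $X$ is even in $\lambda$ and its poles cancel. So it is an integral, of order $N-2$ in Case I and $N-1$ in Case II.

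\begin{theorem}\label{alg}
Let $H$ be classical with $S\not\equiv0$, or quantum and nonresonant. Then the integrals form a free right $\C[H,L]$-module with basis $1$, $X^J$, $\{L,X^J\}$, $J\ge1$. No integral that fails to commute with $L$ has order less than that of $X$.
\end{theorem}

\begin{proof}
We first check that the $g^{(j)}$ are primitive and that every ladder of admissible step is a scalar multiple of one of them. Classically this is \eqref{allcl}. In the quantum case, at any value of $\lambda$ at most one factor of $g^{(j)}$ is singular, and that factor is nonzero. So $g^{(j)}$ is primitive. Any ladder of admissible step, multiplied by a suitable power of $g$, has admissible step in $[0,m)$. This step must be 0, so the product is a scalar, as required.

By Lemma \ref{rad}(c) and Gauss's lemma, $K^{(j)}=f_{jm}g^{(j)}$ is primitive. By Proposition \ref{dec}, an integral has the form $Y=\sum_{|j|\le J}\rho_jK^{(j)}$ with scalars $\rho_j$ and $\rho_J\ne0$. By \eqref{proj},
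\begin{equation}\label{den}
\rho_J\prod_{i=0}^{2J-1}(2\lambda+i\hbar m)\in\C[E,\lambda].
\end{equation}
The top component of $X^J$ is, up to a numerical factor,
\[
K^{(J)}\Big/\prod_{i=0}^{2J-1}(2\lambda+i\hbar m)\quad\text{in Case I},\qquad
K^{(J)}\Big/\prod_{i=0}^{J-1}(\lambda+i\hbar m)\quad\text{in Case II}.
\]
We claim that $Y_{Jm}$ is a polynomial multiple of it.

The claim implies the theorem. For $J\geq1$ the multiplier can be written uniquely as $F_0(E,\Lambda)+\mu_{Jm}F_1(E,\Lambda)$. Subtracting $X^JF_0(H,L)+\{L,X^J\}F_1(H,L)$ from $Y$ removes the components of steps $\pm Jm$. Induction ends at $J=0$, where $Y\in\C[H,L]$. Also the order of $Y$ is at least the weight of $Y_{Jm}$, which is at least $J$ times the order of $X$.

In Case I the claim is \eqref{den}.

Consider Case II with $\hbar\ne0$. We must show that $\rho_J$ has no pole at $\lambda_*=-\hbar m(J+j)/2$ when $|j|<J$ and $J+j$ is odd. All poles in \eqref{proj} are simple, and at $\lambda_*$ the eigenvalue $\mu_{Jm}$ coincides only with $\mu_{jm}$. Since $Y$ has no pole, the residues of $Y_{Jm}$ and $Y_{jm}$ cancel. The norm of $g$ is invariant under $\lambda\mapsto-\lambda-\hbar m$. So by nonresonance it has no zero in $\hbar m(\frac12+\Z)\setminus\{-\hbar m/2\}$. At those points, for generic $E$, $K(\lambda)$ is an invertible map between joint eigenspaces, with inverse proportional to $K(-\lambda-\hbar m)$. Therefore $K^{(j)}(\lambda_*)$ is invertible, and $K^{(J)}(\lambda_*)K^{(j)}(\lambda_*)^{-1}$ is a nonzero multiple of a conjugate of $K(-\hbar m/2)$. This is not a scalar, so both residues vanish.

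Consider Case II with $\hbar=0$. Write $K=X_0+\lambda X$, so that
\[
\{L,X\}=2mX_0,\qquad \{L,X_0\}=2mLX,\qquad X_0^2-LX^2=P(H,L),
\]
where $P$ is the norm of $K$. The $\C[H,L]$-span $\mathcal S$ of the elements $X^i$ and $X^iX_0$ is an algebra. By \eqref{proj}, $L^lY\in\mathcal S$ for some $l$. To conclude that $Y\in\mathcal S$, it suffices to show that these elements are independent over $\C[H]$ modulo $L$. Suppose $\sum_{i\le n}(F_i+G_iX_0)X^i\equiv0$ with $F_i,G_i\in\C[H]$. Applying $\{L,\cdot\}$ $n$ times gives $X_0^n(F_n+G_nX_0)\equiv0$. Now $X_0^2\equiv P(H,0)\ne0$. Also $X_0\equiv K(0)$ is a multiple of $\xi$, $\eta$ or $\xi\eta$, by \eqref{table} and Section \ref{classical}. Hence $F_n=G_n=0$. So $Y\in\mathcal S$, which gives the claim.
\end{proof}

Classically everything is explicit. At $\lambda=0$ we have $h_j=\eta/\sqrt S$ and $h_j^2=1$. So Case I holds exactly when $d$ is even and either $R\ne0$ or $m$ is even. With $X'=\{L,X\}/2m$, the generators satisfy
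\[
(LX+\kappa)^2-LX'^2=P\quad\text{(Case I)},\qquad X'^2-LX^2=P\quad\text{(Case II)}.
\]
Here $P$ is the norm of $f_m$ times $\prod_{j=1}^d(1-\epsilon_jL)$.

We return to the two original families. In the quantum case write $\beta=\hbar^2k^2(\sigma^2-\frac14)$ and $\gamma=\hbar^2k^2(\tau^2-\frac14)$.

\begin{corollary}
(a) The classical system \eqref{ttw} with $(\beta,\gamma)\ne(0,0)$ is superintegrable if and only if $k$ is rational. The quantum system is superintegrable if and only if $k$ is rational or both $\sigma,\tau\in\frac12+\Z$.

(b) Let $k=p/q$ and $\omega\ne0$. Assume $\beta\gamma(\beta-\gamma)\ne0$ in the classical case, and $2\sigma,2\tau,\sigma\pm\tau\notin\Z$ in the quantum case. Then Theorem \ref{alg} applies, and the least order of an extra integral is $2(p+q-1)$.

(c) For the classical system \eqref{kmp} with $a\ne0$ and $k=p/q$, the least order is $p+q-1$.
\end{corollary}

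\begin{proof}
Classically, \eqref{allcl} and \eqref{gttw} show that all steps are rational multiples of $k$, which gives (a). In (b) we have $m=2p$, $d=2q$ and Case I. In (c) we have $m=p$, $d=q$ and Case II.

Now let $\hbar\ne0$. At a zero of $\cos k\theta$, in a local coordinate $x$, we have $S\sim\hbar^2(\sigma^2-\frac14)x^{-2}$. If $c_j'\sim x^e$ with $e\le0$, the right side of \eqref{sys} is
\[
\hbar^2(e-1)\bigl(4\sigma^2-(e-1)^2\bigr)x^{e-3}+\cdots .
\]
Suppose $\sigma\notin\frac12+\Z$ and $c_0'\ne0$ at this point. Then $c_j'$ has a pole of order $2j$ for every $j$, and the recursion does not terminate. So $c_0'$ vanishes at all zeros of $\cos k\theta$, and $m\in k\Z$. The same holds for $\tau$ and $\sin k\theta$. This proves necessity in (a).

Sufficiency for rational $k$ was shown in Section \ref{model}. For the other alternative we use Darboux dressing, as in \cite{MP}. The operator $\eta-\hbar k[(\tau+\frac12)\cot k\theta-(\sigma+\frac12)\tan k\theta]$ intertwines the couplings $(\sigma,\tau)$ and $(\sigma+1,\tau+1)$, and $L$ depends only on $\sigma^2,\tau^2$. So if $\sigma,\tau\in\frac12+\Z$, there is a differential operator $\mathcal D\neq0$ with $L\mathcal D=-\mathcal D\eta^2$. Let $\mathcal D^*$ be its formal transpose. Then $\mathcal D(\lambda\cos m\theta+\sin m\theta\,\eta)\mathcal D^*$ is a ladder of step $m$ for every $m$.

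Under the hypotheses of (b), $c_0'$ vanishes at all zeros of $\sin2k\theta$, so every step lies in $2k\Z$. For a ladder $a+b\eta$ of step 0, the coefficients of $b$ obey \eqref{sys} with $m=0$ in place of the $c_j'$, and the leading one is constant. The same pole count gives $b=0$, so the ladder is a scalar. Thus $m=2p$.

The norm of $g_*^{(q)}$ vanishes at $\lambda=\hbar k(\pm\sigma\pm\tau-2i-1)$, $0\le i<q$. These zeros are distinct, and no two differ by a multiple of $\hbar m=2q\hbar k$. Also $g_*$ never vanishes, because $\beta\ne\gamma$. So $g=g_*^{(q)}$ is primitive and the system is nonresonant. At $\lambda=-\hbar p$ the factors of $f_{2p}$ and of $g$ pair off from the middle into norms. An unpaired middle factor is $f(-\hbar)=E$ or $g_*(-\hbar k)=\gamma-\beta$. So we are in Case I, with $N=2(p+q)$.
\end{proof}

\section{Conclusion}

We have classified the superintegrable systems of the form \eqref{ham} in all orders. Their radial parts are the oscillator, Coulomb and zero potentials. Their classical angular parts are given by \eqref{list}, in which the two families of \cite{KMP} occur for $d\le2$. Their quantum angular parts are the solutions of \eqref{sys}, whose only movable singularities are poles. For classical systems with $S\not\equiv0$, and for nonresonant quantum systems, we have also found all the integrals and the least order of an extra one.

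Two questions are not settled here. For resonant quantum systems, Proposition \ref{dec} still describes the form of every integral, but we have not determined generators or the least order. The part of the Painlev\'e conjecture \cite{MW} that concerns separation in Cartesian coordinates is outside the scope of this paper.

\begin{thebibliography}{99}
\bibitem{TTW} F. Tremblay, A. V. Turbiner and P. Winternitz, An infinite family of solvable and integrable quantum systems on a plane, J. Phys. A 42 (2009) 242001.
\bibitem{KMP} E. G. Kalnins, W. Miller, Jr. and G. S. Pogosyan, Superintegrability and higher order constants for classical and quantum systems, arXiv preprint, December 2009.
\bibitem{KKM10} E. G. Kalnins, J. M. Kress and W. Miller, Jr., Superintegrability and higher order constants for quantum systems, arXiv:1002.2665.
\bibitem{KKM11} E. G. Kalnins, J. M. Kress and W. Miller, Jr., A recurrence relation approach to higher order quantum superintegrability, SIGMA 7 (2011) 031.
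\bibitem{KM} E. G. Kalnins and W. Miller, Jr., Structure results for higher order symmetry algebras of 2D classical superintegrable systems, arXiv:1101.5292.
\bibitem{LT} J. C. L\'opez Vieyra and A. V. Turbiner, Tremblay--Turbiner--Winternitz (TTW) system at integer index $k$: polynomial algebras of integrals, arXiv:2503.09502.
\bibitem{PW} S. Post and P. Winternitz, An infinite family of superintegrable deformations of the Coulomb potential, arXiv:1003.5230.
\bibitem{TW} F. Tremblay and P. Winternitz, Third order superintegrable systems separating in polar coordinates, arXiv:1002.1989.
\bibitem{ELW} A. M. Escobar-Ruiz, J. C. L\'opez Vieyra and P. Winternitz, Fourth order superintegrable systems separating in polar coordinates. I. Exotic potentials, arXiv:1706.08655.
\bibitem{ELWY} A. M. Escobar-Ruiz, J. C. L\'opez Vieyra, P. Winternitz and \.I. Yurdu\c sen, Fourth-order superintegrable systems separating in polar coordinates. II. Standard potentials, arXiv:1804.05751.
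\bibitem{MP} I. Marquette and A. J. L. Parr, Generalized ladder operators and construction of families of superintegrable systems with Painlev\'e VI, arXiv:2611.17117.
\bibitem{EWY} A. M. Escobar-Ruiz, P. Winternitz and \.I. Yurdu\c sen, General $N$th-order superintegrable systems separating in polar coordinates, J. Phys. A 51 (2018) 40LT01, arXiv:1806.06849.
\bibitem{MW} I. Marquette and P. Winternitz, Higher order quantum superintegrability: a new ``Painlev\'e conjecture'', in Integrability, Supersymmetry and Coherent States, Springer, 2019, 103--131.
\bibitem{OP} E. Onofri and M. Pauri, Search for periodic Hamiltonian flows: a generalized Bertrand's theorem, J. Math. Phys. 19 (1978) 1850.
\bibitem{GG} C. Gonera and J. Gonera, New superintegrable models on spaces of constant curvature, arXiv:1907.11578.
\bibitem{BC} J. L. Burchnall and T. W. Chaundy, Commutative ordinary differential operators, Proc. London Math. Soc. (2) 21 (1923) 420--440.
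\bibitem{Har} J. Harnad, Dual isomonodromic deformations and moment maps to loop algebras, Comm. Math. Phys. 166 (1994) 337--365.
\bibitem{VS} A. P. Veselov and A. B. Shabat, Dressing chains and the spectral theory of the Schr\"odinger operator, Funct. Anal. Appl. 27 (1993) 81--96.
\bibitem{Mal} B. Malgrange, Sur les d\'eformations isomonodromiques. I. Singularit\'es r\'eguli\`eres, in Math\'ematique et Physique, Progr. Math. 37, Birkh\"auser, 1983, 401--426.
\bibitem{Sab} C. Sabbah, Isomonodromic Deformations and Frobenius Manifolds, Springer, 2007.
\end{thebibliography}

\end{document}
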